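# A Sharp Amplification Law for Non-Normal Systems in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two coupled modes driven by white noise, Troude and Sornette showed that the stationary variance is $v_\infty=v_0(1+K^2\Delta v)$. Here $K=(\kappa-\kappa^{-1})/2$, $\kappa$ is the eigenvector condition number, and $\Delta v$ depends only on the spectrum. We determine what this law becomes for any number of modes. Every stable diagonalisable system obeys
$$v_0(1+K^2\Delta v_-)\le v_\infty\le v_0(1+K^2\Delta v_+),$$
with coefficients that are optimal for each spectrum and satisfy $0<\Delta v_-\le\Delta v_+<1$. They coincide in two dimensions and differ as soon as there are three distinct eigenvalues. For overdamped systems with simple real spectrum we give both in closed form, together with the exact maximal variance when all singular values of the eigenbasis are prescribed. For complex spectra, an assignment problem gives $\Delta v_+$ up to an error $O(N^{-1/3})$ in dimension $N$. We also obtain closed expressions for the threshold of transient growth and for the largest response to periodic forcing.

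---

Large fluctuations in a fluid, a food web or a neural circuit are often read as a sign of approaching instability. Non-orthogonal eigenvectors can produce them too, in a system whose modes are all well damped [1]. To tell these explanations apart, one needs to know how much variance a given spectrum and a given amount of non-orthogonality can generate.

Troude and Sornette [2] answered this question for two modes. They also treated eigenbases with a single contracted direction, where the coefficient of $K^2$ depends on that direction. Later work applies the two-mode theory to high-dimensional data by projecting onto a plane, and warns that the resulting threshold need not describe the full system [3].

The general estimates we know of are much coarser. From below there is Ioannou's inequality $v_\infty\ge v_0$ [4,5], which does not grow with $\kappa$. From above, submultiplicativity gives $v_\infty\le\kappa^2v_0$; the analogous resolvent bound is used in [6]. For real spectra, the Kantorovich inequality for Hadamard products [7] lowers $\kappa^2$ to $1+2K^2$. None of these factors depends on the eigenvalues. Classical comparisons between $\kappa$ and the departure from normality [8,9] concern the matrix itself and not its response.

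Here we treat arbitrary dimension, spectrum and eigenbasis. We (a) prove a two-sided law with optimal spectral coefficients, (b) evaluate these coefficients, and (c) find the corresponding limits on transient growth and periodic response. Proofs are in the Supplementary Materials (SM).

## Linear Dynamics and Spectral Distances

Let $J$ be an $N\times N$ matrix over $\mathbb F=\mathbb R$ or $\mathbb C$, diagonalisable over $\mathbb C$. Its eigenvalues $\lambda_1,\dots,\lambda_N$ may repeat but are not all equal. We consider the two models of [2],
$$\dot x=Jx+g\quad\text{(overdamped)},\qquad \ddot x+\gamma\dot x=Jx+g\quad\text{(inertial, }\gamma>0).\tag{1}$$
Their kernels are $G(\lambda,t)=e^{\lambda t}$ and $G(\lambda,t)=e^{-\gamma t/2}\sinh(\theta t)/\theta$, with $\theta^2=\gamma^2/4+\lambda$. Stability means $\operatorname{Re}\lambda_i<0$ in the first model and $\gamma^2\operatorname{Re}\lambda_i+(\operatorname{Im}\lambda_i)^2<0$ in the second. We assume it throughout.

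For isotropic white noise of unit intensity, the stationary variance is
$$v_\infty=\int_0^\infty\|G(J,t)\|_F^2\,dt .$$
Regard $h_\lambda=G(\lambda,\cdot)$ as a point of $L^2(0,\infty)$. The inner products $c(\lambda,\lambda')=\int h_\lambda\overline{h_{\lambda'}}\,dt$ in the two models are respectively [2]
$$c(\lambda,\lambda')=-\frac1{\lambda+\bar\lambda'},\qquad c(\lambda,\lambda')=\frac{2\gamma}{(\lambda-\bar\lambda')^2-2\gamma^2(\lambda+\bar\lambda')}.\tag{2}$$
The variance of a normal system and the distances between modes are
$$v_0=\sum_i\|h_{\lambda_i}\|^2,\qquad d_{ij}=\|h_{\lambda_i}-h_{\lambda_j}\| .$$

The condition number of an eigenbasis depends on how its vectors are scaled. We use the intrinsic value
$$\kappa=\kappa(J)=\min\{\|P\|\,\|P^{-1}\| : P^{-1}JP\text{ is normal}\},\qquad K=\tfrac12(\kappa-\kappa^{-1}).$$
This is the smallest condition number of an eigenvector matrix, and for $N=2$ it agrees with the $\kappa$ of [2]. For real $J$, a real $P$ attains the minimum (SM A).

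## The Two-Sided Amplification Law

Fix a normal matrix $A$ over $\mathbb F$ with the given spectrum, and an orthonormal eigenbasis $e_1,\dots,e_N$. If $\mathbb F=\mathbb R$, take real vectors for real eigenvalues and conjugate vectors for conjugate eigenvalues. For an orthogonal projector $\Pi$ on $\mathbb F^N$, set
$$T(\Pi)=\sum_{i<j}|e_i^\dagger\Pi e_j|^2\,d_{ij}^2,\qquad D_m=4\max_{\operatorname{rank}\Pi\le m}T(\Pi),\qquad D=D_{\lfloor N/2\rfloor}.\tag{3}$$
Next, with sums over the *distinct* eigenvalues, set
$$L=4\min\Big\{\Big\|\sum_\lambda y_\lambda h_\lambda\Big\|^2:\ \sum_\lambda y_\lambda=0,\ \sum_\lambda|y_\lambda|=1\Big\}.\tag{4}$$
The $y_\lambda$ are complex, and if $\mathbb F=\mathbb R$ we require $y_{\bar\lambda}=\overline{y_\lambda}$. Finally put $\Delta v_-=L/v_0$ and $\Delta v_+=D/v_0$. Neither coefficient involves the eigenvectors of $J$.

**Result 1.** *Every $J$ over $\mathbb F$ with the given spectrum satisfies*
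$$\boxed{\,v_0\,(1+K^2\Delta v_-)\ \le\ v_\infty\ \le\ v_0\,(1+K^2\Delta v_+)\,}\tag{5}$$

1. *For every $K\ge0$, some such $J$ attains the upper bound.*
2. *There is a family of such $J$ with $K\to\infty$ and $(v_\infty/v_0-1)/K^2\to\Delta v_-$.*
3. *We have $0<\Delta v_-\le\Delta v_+<1$. In no dimension can the constant $1$ be lowered uniformly over spectra.*
4. *For $N=2$, both coefficients equal $d_{12}^2/v_0$. With three or more distinct eigenvalues, $\Delta v_-<\Delta v_+$.*

Part 4 recovers the law of [2] and shows that a single spectral coefficient cannot describe three distinct modes. The quadratic dependence on $K$ survives in every dimension, from below as well as from above.

Part 3 gives a bound valid for all spectra,
$$v_\infty\le v_0\Big(\frac{\kappa+\kappa^{-1}}2\Big)^2 ,$$
which improves $\kappa^2v_0$ by a factor tending to four.

The law can also be read backwards. The variance and the spectrum confine the non-normality of the full system to
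$$\frac{v_\infty-v_0}{D}\le K^2\le\frac{v_\infty-v_0}{L}.$$

## Several Non-Normal Modes and Real Spectra

The condition number retains only two singular values of the eigenbasis. The upper bound has a refinement that uses all of them. Let $J=PAP^{-1}$, with $P$ over $\mathbb F$ having singular values $\sigma_1\ge\dots\ge\sigma_N$, and define
$$K_m=\frac12\Big(\frac{\sigma_m}{\sigma_{N+1-m}}-\frac{\sigma_{N+1-m}}{\sigma_m}\Big),\qquad 1\le m\le N/2 .$$

**Result 2.** *For every spectrum,*
$$v_\infty\le v_0+\sum_{m\le N/2}K_m^2\,(D_m-D_{m-1}).\tag{6}$$
*Suppose now that $\lambda_i=-a_i$ with $0<a_1\le\dots\le a_N$. In the inertial model, assume also that $a_N-a_1\le\frac32\gamma^2$. Then $D_m=\sum_{i\le m}d_{i,N+1-i}^2$, and the maximum over all $P$ with the prescribed singular values is*
$$\max v_\infty=v_0+\sum_{m\le N/2}K_m^2\,d_{m,N+1-m}^2 .\tag{7}$$

An extremal system couples the slowest mode to the fastest, the second slowest to the second fastest, and so on. The outermost pair receives the largest singular value ratio. This nested pairing also appears in the spectral spread inequalities for a single Hermitian matrix [10].

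In the overdamped model both coefficients are then explicit. We have $v_0=\sum_i1/(2a_i)$ and
$$D=\sum_{m\le N/2}\frac{(a_{N+1-m}-a_m)^2}{2a_ma_{N+1-m}(a_m+a_{N+1-m})}.\tag{8}$$
If the $a_i$ are distinct, then (SM D.2)
$$\frac4L=\sum_{i,j}|r_ir_j|\Big(\frac1{a_i+a_j}-\frac1{2\sum_la_l}\Big),\qquad r_i=2a_i\prod_{l\ne i}\frac{a_i+a_l}{a_i-a_l}.\tag{9}$$

For decay rates $(1,2,3)$ one finds $r=(12,-60,60)$, $L=1/600$, $D=1/6$ and $v_0=11/12$. Hence
$$\frac{K^2}{550}\le\frac{v_\infty}{v_0}-1\le\frac{2K^2}{11}.$$
Three-mode systems with the same spectrum and the same large $K$ can thus differ in gain by a factor approaching 100.

## Complex Spectra

With oscillatory modes, pairs need not be optimal. Take the overdamped spectrum $\{-1,-1\pm ib\}$ with $b\to\infty$, so that every $d_{ij}^2\to1$. A single $2\times2$ block gives a coefficient tending to $2/3$. The real projector onto $e_1+e_2+e_3$ gives $8/9$.

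The coefficient is nevertheless governed by a linear assignment problem, solvable in polynomial time:
$$F=\frac12\max_{\pi\in\mathfrak S_N}\sum_i d_{i\pi(i)}^2 .$$

**Result 3.** *We always have $D\le F$. If $\mathbb F=\mathbb C$ or the spectrum is real, then $D\ge\frac23F$. Over either field, for spectra in a fixed compact subset of the stability domain,*
$$\Delta v_+=F/v_0+O(N^{-1/3}),\tag{10}$$
*with a constant depending only on that subset and on the model.*

For a large system, the maximal gain is therefore set by the most expensive transport of the spectrum onto itself.

## Transient Growth and Periodic Forcing

Two further quantities are controlled by the smallest disc enclosing the spectrum. Let $\rho$ be the radius of the smallest disc containing the $\lambda_i$ in the hyperbolic metric $|d\lambda|/|\operatorname{Re}\lambda|$ of the left half-plane.

For forcing $\hat g\,e^{i\omega t}$, the steady amplitude is $(\zeta-J)^{-1}\hat g$, where $\zeta=i\omega$ (overdamped) or $\zeta=-\omega^2+i\gamma\omega$ (inertial). Put $z_i=(\zeta-\lambda_i)^{-1}$ and $R(w)=\max_i|z_i-w|$.

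**Result 4.** *Fix the spectrum and a value $\kappa>1$, and let $K=(\kappa-\kappa^{-1})/2$.*

1. *In the overdamped model, $\|e^{Jt}\|\le1$ for all $t\ge0$ and all $J$ over $\mathbb F$ with $\kappa(J)\le\kappa$ if and only if*
$$K\le K_*=1/\sinh\rho .\tag{11}$$
2. *Over complex $J$ with $\kappa(J)\le\kappa$,*
$$\max\|(\zeta-J)^{-1}\|=\min_{w\in\mathbb C}\Big[\sqrt{1+K^2}\,R(w)+\sqrt{|w|^2+K^2R(w)^2}\Big].\tag{12}$$
*For real $J$, the right side remains an upper bound.*

The choice $w=0$ in (12) gives the Bauer–Fike bound $\kappa\max_i|z_i|$ [11]. For real spectra, $K_*=2\sqrt{a_1a_N}/(a_N-a_1)$, which is Strang's criterion for Jordan products [12]. Aouichaoui and O'Loughlin [13] identified the union of numerical ranges over complex similarities of bounded condition number with a scaled $q$-numerical range. Their theorem describes the threshold implicitly. Equation (11) evaluates it and shows that real Jacobians reach it.

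The threshold $K_c$ of [2] concerns the Frobenius norm, which averages over perturbations, whereas $K_*$ concerns the worst perturbation. For eigenvalues $-\alpha\pm1$ and $-\alpha\pm i$, (11) gives $\sqrt{\alpha^2-1}$ and $\alpha$. Both lie below the corresponding $K_c$, so individual perturbations can grow while the average still decays.

## Conclusion

The two-mode amplification law extends to every dimension as a pair of inequalities with optimal spectral coefficients. The upper coefficient measures how far apart the modal responses are. The lower one measures how nearly they can cancel.

Some questions remain. We have no closed form for the coefficients of a general complex spectrum at finite $N$. We have not found the exact minimum of $v_\infty$ at each finite $K$, nor the real counterpart of (12). Anisotropic noise and damping are not covered.

---

# Supplementary Materials

## A. Exact Decomposition of the Variance

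### A.1 Choice of eigenbasis

The minimum defining $\kappa(J)$ exists by compactness. Let $E_\lambda$ be the spectral projectors of $J$. The matrix $P^{-1}JP$ is normal exactly when $H=(PP^\dagger)^{-1}$ satisfies $HE_\lambda=E_\lambda^\dagger H$ for every $\lambda$.

If $J$ is real, $\bar H$ satisfies these equations too. So does $\operatorname{Re}H$, whose condition number is at most that of $H$. Hence an optimal $P$ can be chosen real.

Normal matrices over $\mathbb F$ with the same spectrum are unitarily equivalent over $\mathbb F$. We may therefore always write $J=PAP^{-1}$ with $P$ over $\mathbb F$.

### A.2 A sum of non-negative terms

Let $S=P^\dagger P$ have eigenvalues $e^{x_a}=\sigma_a^2$ and orthonormal eigenvectors $u_a\in\mathbb F^N$. Let $Q_\lambda$ be the orthogonal eigenprojectors of $A$. Define
$$y^{ab}_\lambda=u_a^\dagger Q_\lambda u_b,\qquad T_{ab}=\int_0^\infty|u_a^\dagger G(A,t)u_b|^2dt=\Big\|\sum_\lambda y^{ab}_\lambda h_\lambda\Big\|^2 .$$
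The polar decomposition of $P$ gives $v_\infty=\sum_{a,b}e^{x_a-x_b}T_{ab}$, while $v_0=\sum_{a,b}T_{ab}$.

Since $G(A,t)$ is normal, $\sum_bT_{ab}=\sum_bT_{ba}$ for each $a$. Thus $\sum_{a,b}(x_a-x_b)T_{ab}=0$, and
$$v_\infty-v_0=\sum_{a,b}\varphi(x_a-x_b)\,T_{ab},\qquad \varphi(x)=e^x-1-x\ge0 .\tag{A1}$$
We will use
$$\varphi(2\ln\kappa)+\varphi(-2\ln\kappa)=4K^2 .\tag{A2}$$

Write $G=G(A,t)$ and $\Pi^\perp=I-\Pi$. Normality gives $\|\Pi G\|_F=\|G\Pi\|_F$, so the two off-diagonal blocks of $G$ have equal Frobenius norm. Computing the commutator in the basis $e_i$ yields
$$T(\Pi)=\tfrac12\int\|[\Pi,G]\|_F^2\,dt=\int\|\Pi G\Pi^\perp\|_F^2\,dt=\int\|\Pi^\perp G\Pi\|_F^2\,dt.\tag{A3}$$
In particular $T(\Pi)=T(\Pi^\perp)$, so $D$ is the maximum of $4T$ over projectors of any rank.

Call a pair $\{i,j\}$ *admissible* if $e_i+e_j\in\mathbb F^N$. Given disjoint admissible pairs, the projector onto the span of the vectors $e_i+e_j$ has
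$$4T(\Pi)=\sum_{\text{pairs}}d_{ij}^2 .\tag{A4}$$

## B. The Upper Bound

### B.1 Proof of (6)

For $x_a\ge x_b$,
$$\varphi\big(\pm(x_a-x_b)\big)=\iint_{x_b<s<s'<x_a}e^{\pm(s'-s)}\,ds\,ds' .$$
Fix $s<s'$. Consider the disjoint index sets $I=\{a:x_a>s'\}$ and $I'=\{b:x_b<s\}$, and let $n=\min(|I|,|I'|)$.

Let $\Pi$ project onto the vectors $u_a$ indexed by the smaller set. By (A3), each of the sums $\sum_{a\in I,b\in I'}T_{ab}$ and $\sum_{a\in I,b\in I'}T_{ba}$ is at most $T(\Pi)\le D_n/4$. Hence (A1) gives
$$v_\infty-v_0\le\frac14\iint_{s<s'}2\cosh(s'-s)\,D_{n(s,s')}\,ds\,ds' .$$

Write $D_n=\sum_{m\le n}(D_m-D_{m-1})$, with $D_0=0$. The condition $n(s,s')\ge m$ is equivalent to $x_{N+1-m}<s<s'<x_m$. By (A2), the integral of $2\cosh(s'-s)$ over this triangle is $4K_m^2$. This proves (6).

### B.2 The upper bound in (5) and its attainment

For an optimal $P$ we have $K_m\le K_1=K$. Since $D_m$ is non-decreasing, (6) gives $v_\infty-v_0\le DK^2$.

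Now fix any $\kappa\ge 1$. Choose $\Pi$ with $4T(\Pi)=D$, and set $P=\kappa\Pi+\Pi^\perp$. Equations (A1)–(A3) give
$$v_\infty-v_0=\tfrac14(\kappa-\kappa^{-1})^2D .$$
Clearly $\kappa(J)\le\kappa$. As $D>0$ (see C.2), the upper bound just proved forces $\kappa(J)=\kappa$. This proves Result 1(1).

## C. The Lower Bound

Assume $\kappa>1$ and let $P$ be optimal. Let $\mathcal V_+$ and $\mathcal V_-$ be the eigenspaces of $S$ for its largest and smallest eigenvalues. We show that optimality forces these two spaces to be coupled through the eigenprojectors of $A$.

### C.1 A balance condition

The following is a block form of the classical condition for optimal scaling [14].

**Lemma.** *There are positive semidefinite matrices $\Theta_\pm$ over $\mathbb F$, of trace one and supported on $\mathcal V_\pm$, such that $Q_\lambda\Theta_+Q_\lambda=Q_\lambda\Theta_-Q_\lambda$ for every $\lambda$.*

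*Proof.* Let $\mathcal X$ be the real vector space of Hermitian matrices over $\mathbb F$ that commute with $A$. For $X\in\mathcal X$, replacing $P$ by $Pe^{\tau X/2}$ leaves $J$ unchanged and replaces $S$ by $e^{\tau X/2}Se^{\tau X/2}$.

By first-order perturbation theory for the extreme eigenvalues, the right derivative at $\tau=0$ of the logarithm of its condition number is
$$\max_{\Theta_+,\Theta_-}\operatorname{tr}\big[(\Theta_+-\Theta_-)X\big],$$
where $\Theta_\pm$ range over the positive semidefinite trace-one matrices on $\mathcal V_\pm$. Optimality makes this non-negative for every $X\in\mathcal X$.

The map $Y\mapsto\sum_\lambda Q_\lambda YQ_\lambda$ is the orthogonal projection of the Hermitian matrices over $\mathbb F$ onto $\mathcal X$. The images of the differences $\Theta_+-\Theta_-$ form a compact convex set. If this set missed $0$, a separating $X\in\mathcal X$ would make the maximum negative. ∎

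### C.2 Proof of the lower bound in (5)

Choose the bases of $\mathcal V_\pm$ so that $\Theta_+=\sum_a\alpha_au_au_a^\dagger$ and $\Theta_-=\sum_b\beta_bu_bu_b^\dagger$. In this subsection $a$ runs over $\mathcal V_+$ and $b$ over $\mathcal V_-$.

Let $X_\lambda$ have columns $\sqrt{\alpha_a}\,Q_\lambda u_a$, and let $Y_\lambda$ have columns $\sqrt{\beta_b}\,Q_\lambda u_b$. The lemma says that $X_\lambda X_\lambda^\dagger=Y_\lambda Y_\lambda^\dagger$. Therefore
$$(X_\lambda^\dagger Y_\lambda)(X_\lambda^\dagger Y_\lambda)^\dagger=(X_\lambda^\dagger X_\lambda)^2 ,$$
and the trace norm of $X_\lambda^\dagger Y_\lambda$ equals $\operatorname{tr}(Q_\lambda\Theta_+)$.

The entries of this matrix are $\sqrt{\alpha_a\beta_b}\,y_\lambda^{ab}$, and a trace norm is at most the sum of the moduli of the entries. Summing over $\lambda$ and applying Cauchy–Schwarz with $\sum_{a,b}\alpha_a\beta_b=1$, we get
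$$1\le\sum_{a,b}\sqrt{\alpha_a\beta_b}\,\|y^{ab}\|_1\le\Big(\sum_{a,b}\|y^{ab}\|_1^2\Big)^{1/2}.\tag{C1}$$

Each $y^{ab}$ has sum $u_a^\dagger u_b=0$. When $\mathbb F=\mathbb R$, it also has the symmetry required in (4). The same holds for $y^{ba}=\overline{y^{ab}}$. By (4), both $T_{ab}$ and $T_{ba}$ are at least $\frac L4\|y^{ab}\|_1^2$.

Keep only these terms in (A1). Then (A2) and (C1) give
$$v_\infty-v_0\ge4K^2\cdot\frac L4=LK^2 .$$

The Laplace transform of $h_\lambda$ is $1/(s-\lambda)$ or $1/(s^2+\gamma s-\lambda)$. Kernels of distinct eigenvalues are thus linearly independent, and $L>0$.

Also $D>0$. Indeed, some vector of $\mathbb F^N$ has non-zero components in two eigenspaces of $A$, and the projector onto it has $T>0$.

### C.3 Optimality of $L$

Let $y$ attain (4). Write $y_\lambda=\epsilon_\lambda|y_\lambda|$ with $|\epsilon_\lambda|=1$, taking $\epsilon_\lambda=1$ if $y_\lambda=0$. Pick one basis vector $e_\lambda$ for each distinct eigenvalue, respecting conjugation if $\mathbb F=\mathbb R$. Set
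$$u=\sum_\lambda|y_\lambda|^{1/2}e_\lambda,\qquad u'=\sum_\lambda\epsilon_\lambda|y_\lambda|^{1/2}e_\lambda .$$
These are orthonormal vectors of $\mathbb F^N$, and $u^\dagger Q_\lambda u'=y_\lambda$.

Let $P$ act as $\kappa^{1/2}$ on $u$, as $\kappa^{-1/2}$ on $u'$, and as the identity on their orthogonal complement. For $J=PAP^{-1}$ we have $\kappa(J)\le\kappa$.

To see that equality holds, let $f(\lambda)=\bar\epsilon_\lambda$. Then $f(A)$ is unitary, so $\|f(J)\|\le\kappa(J)$. But $f(A)u'=u$, which gives $f(J)u'=\kappa u$. Hence $\kappa(J)=\kappa$.

In $v_\infty=\sum e^{x_a-x_b}T_{ab}$, the term coupling $u$ to $u'$ is $\kappa^2L/4$. Every other weight is at most $\kappa$, and $\sum T_{ab}=v_0$. Thus $v_\infty=\kappa^2L/4+O(\kappa)$, and $(v_\infty-v_0)/K^2\to L$. This proves Result 1(2).

## D. Evaluation of the Coefficients

### D.1 Nested pairing

For a real spectrum write $h_i=h_{-a_i}$, and define
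$$\mu_{pq}=\langle h_p-h_{p+1},\,h_q-h_{q+1}\rangle=\int_{a_p}^{a_{p+1}}\!\!\int_{a_q}^{a_{q+1}}\partial_a\partial_b\,c(-a,-b)\,db\,da .$$
In the overdamped model the integrand is $2/(a+b)^3>0$. In the inertial model it is
$$2\gamma\,\frac{8\gamma^4+4\gamma^2(a+b)-6(a-b)^2}{[2\gamma^2(a+b)+(a-b)^2]^3}.$$
This is positive for $|a-b|\le\frac32\gamma^2$, because $a+b\ge|a-b|$. Hence $\mu_{pq}\ge0$ under the hypotheses of Result 2.

For $i<j$, telescoping gives $d_{ij}^2=\sum_{i\le p,q<j}\mu_{pq}$. With $\Pi_{ij}=e_i^\dagger\Pi e_j$,
$$T(\Pi)=\sum_{p,q}\mu_{pq}\sum_{\substack{i\le\min(p,q)\\ j>\max(p,q)}}|\Pi_{ij}|^2 .$$
The inner sum runs over a block that avoids the diagonal. It is therefore a block of $\Pi-I/2$, and has operator norm at most $1/2$. If $\operatorname{rank}\Pi\le m$, its rank is at most $\min\{m,p,q,N-p,N-q\}$. Consequently, for $m\le N/2$,
$$4T(\Pi)\le\sum_{p,q}\mu_{pq}\min\{m,p,q,N-p,N-q\}=\sum_{i\le m}d_{i,N+1-i}^2 .$$
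By (A4), the pairs $\{i,N+1-i\}$ with $i\le m$ give equality. This determines $D_m$, and (8) follows from (2).

To attain (7), let $P$ act as $\sigma_m$ on $e_m+e_{N+1-m}$ and as $\sigma_{N+1-m}$ on $e_m-e_{N+1-m}$. If $N$ is odd, let it act as $\sigma_{(N+1)/2}$ on the middle vector. By (A1) and (A2), block $m$ contributes $K_m^2d_{m,N+1-m}^2$. Together with (6), this proves Result 2.

### D.2 Proof of (9)

Let $C_{ij}=1/(a_i+a_j)$, and let $\mathbf 1$ be the vector of ones. The partial fraction expansion
$$\prod_j\frac{z-a_j}{z+a_j}=1-\sum_j\frac{r_j}{z+a_j},$$
evaluated at $z=a_i$, gives $Cr=\mathbf1$.

Multiply $\operatorname{diag}(a)C+C\operatorname{diag}(a)=\mathbf1\mathbf1^T$ on both sides by $C^{-1}$. This gives $(C^{-1})_{ij}=r_ir_j/(a_i+a_j)$. Multiplying on one side only and taking the trace gives $\sum_ir_i=2\sum_ia_i$.

By $\ell^1$–$\ell^\infty$ duality, followed by Cauchy–Schwarz on the hyperplane $\mathbf 1^Ty=0$,
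$$\frac4L=\max_{|\epsilon_i|=1}\ \max_{\mathbf1^Ty=0}\frac{|\epsilon^\dagger y|^2}{y^\dagger Cy}=\max_{|\epsilon_i|=1}\epsilon^\dagger M\epsilon,\qquad M=C^{-1}-\frac{rr^T}{\mathbf1^Tr}.$$
Here
$$M_{ij}=r_ir_j\Big[\frac1{a_i+a_j}-\frac1{2\sum_la_l}\Big],$$
and the bracket is non-negative. Over either field, the maximum is attained at $\epsilon_i=\operatorname{sign}r_i$. This proves (9).

### D.3 The assignment problem

The matrix $U=2\Pi-I$ is unitary, and
$$4T(\Pi)=\frac12\sum_{i,j}|U_{ij}|^2d_{ij}^2=\frac12\int\|[U,G]\|_F^2\,dt.$$
The weights $|U_{ij}|^2$ are doubly stochastic. As in [15], Birkhoff's theorem gives $D\le F$.

Take an optimal permutation, whose total weight is $2F$. By averaging over rotations, each cycle of length $\ell\ge2$ contains disjoint consecutive pairs carrying a fraction at least $\lfloor\ell/2\rfloor/\ell\ge1/3$ of its weight. If $\mathbb F=\mathbb C$ or the spectrum is real, all pairs are admissible, and (A4) gives $D\ge2F/3$.

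We prove (10) in three steps, writing $D(A)$ and $F(A)$ to show the dependence on the matrix.

*Rounding.* Round the real and imaginary parts of the eigenvalues to multiples of a small $\varepsilon$, in a way that commutes with conjugation. Keeping the eigenvectors gives a normal matrix $A'$ over $\mathbb F$. By (2), $d^2$ is Lipschitz on compact subsets of the stability domain. Hence $D$ and $F$ change by $O(N\varepsilon)$.

The matrix $A'$ has $O(\varepsilon^{-2})$ distinct eigenvalues. It is therefore unitarily equivalent over $\mathbb F$ to $B^{\oplus4}\oplus B'$, with $B$ and $B'$ normal and $B'$ of size $O(\varepsilon^{-2})$.

*Bounding $F(A')$.* Any permutation can be changed at $O(\varepsilon^{-2})$ indices so that it preserves the block $B^{\oplus4}$. Averaging over the four copies gives a doubly stochastic matrix on the indices of $B$. Hence
$$F(A')\le4F(B)+O(\varepsilon^{-2}).$$

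*Bounding $D(A')$.* Let the complex unitary $W$ permute the eigenvectors of $B$ according to an optimal permutation. Then $\int\|[W,G(B,t)]\|_F^2dt=2F(B)$. Put
$$V=\begin{pmatrix}\operatorname{Re}W&-\operatorname{Im}W\\ \operatorname{Im}W&\operatorname{Re}W\end{pmatrix}\ \ (\mathbb F=\mathbb R),\qquad V=W\oplus W\ \ (\mathbb F=\mathbb C),\qquad U=\begin{pmatrix}0&V\\V^\dagger&0\end{pmatrix}.$$
Then $U$ is a Hermitian unitary over $\mathbb F$. Each of the two doublings multiplies the squared commutator norm by two; in the real case this uses that $G(B,t)$ is real. Thus
$$D(A')\ge\tfrac12\cdot4\cdot2F(B)=4F(B).$$

Altogether $F-D=O(N\varepsilon+\varepsilon^{-2})$. Take $\varepsilon=N^{-1/3}$ and note that $v_0$ is at least a constant times $N$. This proves (10) for large $N$, and bounded $N$ is absorbed in the constant. Result 3 follows.

### D.4 Completion of Result 1

*Part 3.* We first show that $\operatorname{Re}c(\lambda,\lambda')>0$. This is immediate from (2) in the overdamped model. In the inertial model, write $\lambda=-a+ib$ and $\lambda'=-a'+ib'$. Stability gives $\gamma^2a>b^2$ and $\gamma^2a'>b'^2$. The real part of the denominator in (2) is therefore
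$$(a-a')^2-(b+b')^2+2\gamma^2(a+a')>(b-b')^2\ge0 .$$
It follows that $d_{ij}^2<\|h_{\lambda_i}\|^2+\|h_{\lambda_j}\|^2$, and so $D\le F<v_0$. We have $L>0$ by C.2, and $L\le D$ by (5).

Now take a real spectrum and let $\lambda_1\to0^-$ with the other eigenvalues fixed. Then $\|h_{\lambda_1}\|\to\infty$, so $d_{12}^2/v_0\to1$. By (A4), $\Delta v_+\to1$.

*Part 4.* For $N=2$, definitions (3) and (4) give $L=D=d_{12}^2$.

Suppose there are at least three distinct eigenvalues. If $\mathbb F=\mathbb R$ and none is real, choose two different conjugate pairs. Then $D\ge d_{12}^2+d_{34}^2>d_{12}^2\ge L$.

In all other cases we can choose distinct $\lambda_1,\lambda_2,\lambda_3$ with $\{1,2\}$ admissible and $e_3\in\mathbb F^N$. Let
$$\ell=\big\|\tfrac12(h_{\lambda_1}+h_{\lambda_2})-h_{\lambda_3}\big\| .$$
The choice $y=(\frac14,\frac14,-\frac12)$ gives $L\le\ell^2$. The projector onto $\frac12e_1+\frac12e_2+\frac1{\sqrt2}e_3$ gives
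$$D\ge\tfrac14d_{12}^2+\tfrac12(d_{13}^2+d_{23}^2)=\ell^2+\tfrac12d_{12}^2>L .$$

## E. Enclosing Discs

### E.1 A contraction criterion

**Lemma.** *Let $Z$ be a non-scalar normal matrix over $\mathbb F$ with eigenvalues in the open unit disc. Let $\rho$ be their circumradius in the metric $2|dz|/(1-|z|^2)$. Then $\|PZP^{-1}\|\le1$ for all $P$ over $\mathbb F$ of condition number at most $\kappa$ if and only if $K\sinh\rho\le1$.*

*Proof.* Let $b(z)=(z-z_0)/(1-\bar z_0z)$ send the circumcentre $z_0$ to $0$. The circumcentre is unique, so it is real when $Z$ is real. For $X=PZP^{-1}$,
$$I-b(X)^\dagger b(X)=(1-|z_0|^2)\,Y^\dagger(I-X^\dagger X)Y,\qquad Y=(I-\bar z_0X)^{-1}.$$
Hence $X$ is a contraction exactly when $b(X)$ is one.

The eigenvalues $\xi_i$ of $b(Z)$ have maximal modulus $r=\tanh(\rho/2)$, and $K\sinh\rho\le1$ is equivalent to $\kappa r\le1$. Sufficiency follows from $\|b(X)\|\le\kappa r$.

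For necessity, note that $0$ lies in the convex hull of the $\xi_i$ of modulus $r$. Otherwise there would be a direction $\nu$ with $\operatorname{Re}(\bar\nu\xi_i)>0$ for all of them. A small move of the centre along $\nu$ would then reduce the radius.

Choose probability weights $p_i$ on these points with $\sum p_i\xi_i=0$, symmetric under conjugation if $\mathbb F=\mathbb R$. Let $\hat n=\sum\sqrt{p_i}\,e_i\in\mathbb F^N$, where the $e_i$ are the corresponding eigenvectors. Then $b(Z)\hat n$ is orthogonal to $\hat n$ and has norm $r$.

As in [13], we stretch an orthogonal pair. For $P=I+(\kappa^{-1}-1)\hat n\hat n^\dagger$ we obtain $\|b(X)\hat n\|=\kappa r$, which proves necessity. ∎

### E.2 Proof of Result 4

*Part 1.* The semigroup $e^{Jt}$ is contractive exactly when $J+J^\dagger\le0$, that is, when $(I+J)(I-J)^{-1}$ is a contraction. The Cayley map is an isometry between the two hyperbolic metrics. Applying the lemma to $Z=(I+A)(I-A)^{-1}$ gives (11).

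*Part 2.* Let $Z=(\zeta-A)^{-1}$ and $M>\max_i|z_i|$. A Euclidean disc with centre $w/M$ and radius $R/M$, where $|w|+R<M$, is a hyperbolic disc. Its hyperbolic radius $\rho'$ satisfies
$$\coth\rho'=\frac{M^2+R^2-|w|^2}{2MR},$$
and every hyperbolic disc arises in this way.

The condition $K\sinh\rho'\le1$ reads $\coth\rho'\ge\sqrt{1+K^2}$. Apply the lemma to $Z/M$. The left side of (12) is at most $M$ exactly when some disc $(w,R)$ containing all the $z_i$ satisfies
$$|w|+R<M,\qquad \big(M-R\sqrt{1+K^2}\big)^2\ge|w|^2+K^2R^2 .$$

As a function of $M$, the second condition has a smaller root below $R$ and a larger root above $|w|+R$. The two conditions together are therefore equivalent to
$$M\ge R\sqrt{1+K^2}+\sqrt{|w|^2+K^2R^2}.$$
The right side increases with $R$, so we may take $R=R(w)$.

Both sides of (12) are at least $\max_i|z_i|$, and we have shown that they lie below the same values $M>\max_i|z_i|$. They are therefore equal. ∎
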